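\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{}

\newcommand{\BCC}{\mathbb{C}}
\newcommand{\BPP}{\mathbb{P}}
\newcommand{\BRR}{\mathbb{R}}
\newcommand{\BZZ}{\mathbb{Z}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title{Flips and automorphisms of positive entropy of projective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We control the way in which a flipping locus of a projective manifold meets its images
under an automorphism of positive entropy. As an application, a smooth fivefold has nef
canonical class if it has a primitive automorphism of positive entropy with no periodic
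proper subvariety of positive dimension.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are complex and projective, and subvarieties are irreducible.
Zhang's theorem of Tits type \cite{Z09} leads to the problem of deciding which
rationally connected manifolds carry dynamically rich automorphisms.
The minimal model program is the natural tool, but it stops being equivariant at a flip
whose ray has an infinite orbit. This note studies such flips on smooth varieties.

\begin{theorem}\label{ThA}
Let $X$ be a projective manifold of dimension $n \ge 2$ such that $K_X$ is not nef, and let
$f$ be an automorphism of $X$ of positive entropy. Suppose that
\begin{itemize}
\item[(a)] $n \le 5$, or
\item[(b)] $f$ has leading classes $D_+$, $D_-$ such that $D_+^3 \equiv D_-^3 \equiv 0$
and $K_X + D_+ + D_-$ is big.
\end{itemize}
Then at least one of the following is true.
\begin{itemize}
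\item[(1)] $n$ is even, and $d_i(f) = d_1(f)^{\min\{i,\, n-i\}}$ for $0 \le i \le n$.
\item[(2)] $f$ is imprimitive.
\item[(3)] $f$ has a periodic subvariety $B$ with $0 < \dim B < n$.
\end{itemize}
In particular, a primitive automorphism of positive entropy of a smooth uniruled fivefold
always satisfies $(3)$.
\end{theorem}

Here $d_i(f)$ is the $i$-th dynamical degree. Positive entropy means that
$\lambda := d_1(f)$ and $\mu := d_1(f^{-1})$ are larger than $1$.
We call $f$ {\it imprimitive} if some iterate of $f$ preserves a rational fibration
$X \dashrightarrow T$ with $0 < \dim T < n$, and {\it primitive} otherwise.
{\it Leading classes} of $f$ are nonzero nef classes $D_{\pm}$ in
$N^1(X) := \NS(X) \otimes \BRR$ with
$$f^*D_+ = \lambda D_+, \qquad f^*D_- = \mu^{-1} D_- .$$
They exist by \cite{Bi}. With $\nu$ denoting the numerical dimension, we put
$$D := D_+ + D_-, \qquad p := \nu(D_+), \qquad q := \nu(D_-).$$
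Then $\nu(D) = p+q$ (Lemma \ref{rect}). So $n-p-q$ counts the directions in $X$ along
which $D$ is degenerate.

The next theorem holds in every dimension. Its part (ii) says that all these degenerate
directions survive, numerically, on the intersection of a flipping locus with a distant
image of itself.

\begin{theorem}\label{ThB}
Let $f$ be an automorphism of positive entropy of a projective manifold $X$ of dimension $n$.
Let $R$ be a $K_X$-negative extremal ray on which $D_+$ and $D_-$ are positive.
Let $E$ be an irreducible component of the locus of $R$, and $d$ its codimension.
\begin{itemize}
\item[(i)] We have $1 \le d \le \min\{p, q\}$ and $\lambda = \mu$.
\item[(ii)] The set $E \cap f^j(E)$ is nonempty for infinitely many $j > 0$.
For $j \gg 0$, each of its irreducible components $V$ satisfies
$$\dim V \ge n - 2d, \qquad \nu(D|_V) \le p + q - 2d.$$
\item[(iii)] If $d = p = q < n/2$, then such a $V$ has dimension $n-2d$, we have
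$D|_V \equiv 0$, and the subvarieties $f^i(V)$ $(i \in \BZZ)$ have bounded degree.
\item[(iv)] If $d = 1$ or $d = p = q$, then one of $(1)$, $(2)$, $(3)$ of
Theorem $\ref{ThA}$ holds.
\end{itemize}
\end{theorem}

The closest earlier work is Lesieutre's \cite{Le}. For a smooth threefold with
$K_X \not\equiv 0$, he shows that a primitive automorphism of positive entropy has an invariant
divisor \cite[Corollary 1.4]{Le}. For $n = 3$ this is more precise than Theorem \ref{ThA}.
The idea of restricting a leading class to an exceptional locus $E$ and examining
$E \cap f^j(E)$ is his. Smooth threefolds have no flips, so his $E$ is a ruled surface.
In higher dimension, Bayraktar--Cantat \cite{BC}, Truong \cite{Tr} and Lesieutre--Litt \cite{LL}
restrict the automorphisms of smooth blowups. Our concern is with small contractions;
divisorial ones are treated only because Theorem \ref{ThA} needs them.
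Periodic subvarieties also appear as the obstruction in the study of
abelian groups of rank $n-1$; see \cite{Z16} and \cite{HTZ}.

The proof uses Wi\'sniewski's results on extremal rays \cite{Wi}, the Hodge--Riemann relations
of de Cataldo--Migliorini for semismall maps \cite{dCM}, the lemma of Dinh--Sibony
on products of nef eigenclasses \cite{DS}, and Siu's criterion for bigness.

\begin{remark}
$ $
\begin{itemize}
\item[(1)] Case (1) of Theorem \ref{ThA} occurs on rational surfaces. Case (3) cannot be omitted,
because of the rational threefold of Oguiso--Truong \cite{OT}.
\item[(2)] The condition $D_{\pm}^3 \equiv 0$ holds as soon as
$d_3(f^{\pm 1}) < d_1(f^{\pm 1})^3$.
\item[(3)] These results are partial. The natural goal is to show that a primitive automorphism
of positive entropy either satisfies (1) or comes from a torus, and we do not prove this.
We obtain no classification in case (3), we need $X$ to be smooth, and for
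$1 < d < \max\{p, q\}$ we obtain only (i) and (ii) of Theorem \ref{ThB}.
\end{itemize}
\end{remark}

\noindent
{\bf Where the difficulty lies.}
Infinitely many divisors satisfy a linear relation, which produces a rational function and
often a fibration. Flipping loci have codimension at least two, and relations among them
produce no functions. Also, $E \cap f^j(E)$ may have excess components, so the intersection
product $E . f^j(E)$ says little about any single component.
We get around both points by an inequality which holds on {\it every} subvariety of $E$,
with a constant governed by the ratio of $D_+$ to $D_-$ on $R$ (Lemma \ref{key}).
Each application of $f$ multiplies this ratio by $\lambda\mu$. On $E \cap f^j(E)$ the inequalities
coming from the two sides are therefore compatible only if all their terms vanish.

\section{Proof of Theorems \ref{ThA} and \ref{ThB}}

\begin{setup}\label{conv}
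{\bf Conventions.}
We fix $X$, $f$ and $D_{\pm}$ as above, and a very ample divisor $A$.
Any subvariety of codimension $e$ is a component of an effective cycle
whose class is a multiple of $A^e$. Hence, if a product of nef classes has degree zero with
respect to $A$, then it has degree zero on every subvariety, against any further divisor classes.
We then say that the product is $\equiv 0$. The same applies with a subvariety in place of $X$.

Recall that $d_i(f) = \lim_{j \to \infty} (((f^j)^*A)^i . A^{n-i})^{1/j}$, and that
$$d_i(f) \le d_1(f)^i, \qquad d_{n-i}(f) = d_i(f^{-1}).$$
{\it Siu's criterion} states that if $L$, $M$ are nef classes on a variety of dimension $k$ and
$L^k > k \, L^{k-1} M$, then $L - M$ is big \cite[Theorem 2.2.15]{La}.
The case of real classes follows from that of rational classes by perturbation.
\end{setup}

\begin{lemma}\label{rect}
We have $D_+^p D_-^q \not\equiv 0$, so $\nu(D) = p + q \le n$.
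If $p + q = n$ and $\lambda = \mu$, then $p = q$ and $(1)$ of Theorem $\ref{ThA}$ holds.
\end{lemma}

\begin{proof}
Suppose that $D_+^{a+1} D_-^b$ and $D_+^a D_-^{b+1}$ are both $\not\equiv 0$.
They are eigenclasses of $f^*$ with different eigenvalues. So $a+b+1 < n$, and
$D_+^{a+1} D_-^{b+1} \not\equiv 0$ by \cite[Lemma 4.4]{DS} or \cite[Lemma 2.3 (5)]{Z09}.
The first assertion follows by induction on $a + b$.

If $p + q = n$, then $\lambda^p \mu^{-q} = 1$, and $\lambda = \mu$ gives $p = q = n/2$.
For $i \le n/2$, the eigenclasses $D_{\pm}^i$ show that $d_i(f^{\pm 1}) \ge \lambda^i$.
By \ref{conv}, we get $d_i(f) = d_{n-i}(f) = \lambda^i$.
\end{proof}

\begin{setup}\label{rays}
{\bf Extremal rays with infinite orbit.}
Let $R = \BRR_{\ge 0} \ell$ be a $K_X$-negative extremal ray, where $\ell$ is the class of a curve.
Let $\varphi : X \to Y$ be its contraction, so that $\ell^{\perp} = \varphi^* N^1(Y)$.
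We use three facts.
\begin{itemize}
\item[(W1)] Only finitely many $R$ admit a subvariety $S \subseteq X$ with
$2 \dim S - \dim \varphi(S) > n$ \cite[Corollary 1.2, Proposition 3.1]{Wi}.
For all other $R$, the map $\varphi$ is {\it semismall}, and in particular birational.
\item[(W2)] Each component $E$ of the locus of $R$ satisfies the Ionescu--Wi\'sniewski inequality
$2 \dim E - \dim \varphi(E) \ge n$ \cite[Theorem 3.2]{Wi}.
\item[(W3)] Suppose that $\varphi$ is semismall and that $E$ has codimension two. Then a general
fibre $F$ of $\varphi|_E$ is $\BPP^2$, the variety $E$ is smooth along $F$, and
$N_{E/X}|_F \cong \SO(-1)^{\oplus 2}$; see \cite{Ka} and \cite[Theorem 3.4 (ii)]{Wi}.
\end{itemize}

Assume now that the $f$-orbit of $R$ is infinite. Since $f$ permutes the finitely many rays
in (W1), our $\varphi$ is semismall.
Fix a component $E$ of the locus of $R$, of codimension $d \ge 1$, and put $Z := \varphi(E)$.
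By (W1) and (W2),
$$\dim Z = n - 2d,$$
and a general fibre $F$ of $E \to Z$ has dimension $d$.
We denote by $R_j$, $\ell_j$, $E_j$ the images of $R$, $\ell$, $E$ under $f^j$,
and by $Z_j$ the image of $E_j$ under the contraction of $R_j$.
\end{setup}

\begin{lemma}\label{meet}
Let $R$ have infinite orbit.
\begin{itemize}
\item[(1)] $E \cap E_j \ne \emptyset$ for infinitely many $j > 0$.
\item[(2)] If $D_+ . \ell > 0$ and $D_- . \ell > 0$, then $d \le \min\{p,q\}$ and $\lambda = \mu$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $M$ be the pullback of a very ample divisor of $Y$. As $\varphi$ is semismall,
the Hodge--Riemann relations hold on $H^*(X, \BCC)$ with respect to $M$ \cite[\S 2.3]{dCM}.
The nonzero class $[E] \in H^{d,d}(X)$ is $M$-primitive, because $n-2d+1$ general members of $|M|$
have no common point on $E$. Thus the sequence
$$a_j := M^{n-2d} . [E] . [E_j] \qquad (j \in \BZZ)$$
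has $a_0 \ne 0$. It satisfies a linear recurrence which can be run in both directions,
since $f$ acts invertibly on cohomology. So it does not vanish for all large $j$.

(2) Both $D_+$ and $D_-$ are ample on $F$, whence $d \le \min\{p,q\}$.
Write $x \in N^1(X)$ as $x = \frac{x . \ell}{A . \ell} A + \varphi^* y$.
In the expansion of $x^{n-d} . E$, terms with more than $\dim Z = n - 2d$ factors $\varphi^*y$ vanish.
Therefore
$$x^{n-d} . E = (x . \ell)^d \, Q(x)$$
for a polynomial $Q$ with rational coefficients. On integral ample classes, the values of $Q$ are
positive and have bounded denominators, so they are at least some $\varepsilon > 0$.
For $A_j := (f^j)^*A$ and a constant $C$ independent of $j$, we get
$$\varepsilon \, (A_j . \ell)^d \ \le \ A_j^{n-d} . E \ \le \ C \, A_j^{n-d} . A^d .$$
Choose $\varepsilon' > 0$ with $A - \varepsilon' D_+$ ample. Then
$A_j . \ell \ge \varepsilon' \lambda^j D_+ . \ell$. Letting $j \to \infty$, we find
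$\lambda^d \le d_{n-d}(f) = d_d(f^{-1}) \le \mu^d$.
The same argument for $f^{-1}$ gives $\mu \le \lambda$.
\end{proof}

Here is the main inequality.

\begin{lemma}\label{key}
Let $R$ have infinite orbit, and suppose that $D_{\pm} . \ell > 0$. Put
$$r := (D_+ . \ell)/(D_- . \ell), \qquad s := p - d, \qquad t := q - d .$$
Let $V \subseteq E$ be any subvariety. Then
\begin{align}
D_+^{s+1} . N . V \ &\le \ (s+1) \, r \ D_+^{s} D_- . N . V, \label{e1} \\
D_-^{t+1} . N . V \ &\le \ (t+1) \, r^{-1} \, D_-^{t} D_+ . N . V, \label{e2}
\end{align}
where in each line $N$ is any product of nef classes of the complementary degree.
\end{lemma}

\begin{proof}
By symmetry it is enough to prove \eqref{e1}. The class $N . V$ is a limit of effective
rational cycles of dimension $s+1$ in $V$. So we may assume that $\dim V = s+1$ and that $N$ is
the empty product.

The class $D_+ - rD_-$ vanishes on $\ell$, so it equals $\varphi^* \eta$ for some $\eta \in N^1(Y)$.
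Suppose that \eqref{e1} fails. By Siu's criterion, $\varphi^* \eta$ is big on $V$.
Hence $T := \varphi(V)$ has dimension $s+1$, and $\eta|_T$ is big.
Write $\eta|_T \equiv H + G$ with $H$ ample and $G$ effective.

All fibres of $E \to Z$ have dimension at least $d$. So there is a subvariety
$W \subseteq E$ with $\varphi(W) = T$ and
$$\dim W = (s + 1) + d = p + 1:$$
take a suitable component of $E \cap \varphi^{-1}(T)$, and cut it by general hyperplanes if necessary.
On $W$ we have
$$D_+ \ \equiv \ (r D_- + \varphi^* H) + \varphi^* G .$$
The class in brackets is ample, because $D_-$ is both nef and $\varphi$-ample.
Thus $D_+|_W$ is nef and big, and $D_+^{p+1} . W > 0$. This contradicts $\nu(D_+) = p$.
\end{proof}

We need two criteria for imprimitivity. The first is the usual construction of a nef reduction.

\begin{lemma}\label{curves}
Suppose that there is a set of curves $C$ of bounded degree, with $D_+ . C = 0$, whose union is
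Zariski dense in $X$. Then $f$ is imprimitive.
\end{lemma}

\begin{proof}
Cycles of bounded degree form a projective scheme. So $X$ is covered by a proper family of connected
$1$-cycles of $D_+$-degree zero. As $D_+$ is nef, it vanishes on all components of these cycles.

For any finite collection $\mathcal{C}$ of such families, there is an almost holomorphic fibration
$\pi_{\mathcal{C}} : X \dashrightarrow T$ whose general fibres are the equivalence classes for
connectedness by chains of members of $\mathcal{C}$; see \cite{Ca} and \cite[IV.4.16]{Ko}.
Every curve in a general fibre is numerically a rational linear combination of components of members
of $\mathcal{C}$ \cite[IV.3.13.3]{Ko}. So $D_+$ is numerically trivial on such a fibre.
As $D_+ \not\equiv 0$, we have $0 < \dim T < n$.

Choose $\mathcal{C}$ with $\dim T$ minimal. The collection $f(\mathcal{C})$ is of the same kind.
By minimality, the general fibres of $\pi_{\mathcal{C} \cup f(\mathcal{C})}$ coincide both with
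those of $\pi_{\mathcal{C}}$ and with those of $\pi_{f(\mathcal{C})}$.
Hence $f$ preserves $\pi_{\mathcal{C}}$.
\end{proof}

\begin{lemma}\label{divisor}
Suppose that $m := p + q < n$, and that $E$ is a prime divisor with $\nu(D|_E) < m$.
Then $E$ is periodic or $f$ is imprimitive.
\end{lemma}

\begin{proof}
Assume that the divisors $f^j(E)$ are distinct. They all satisfy $\nu(D|_{f^j(E)}) < m$, because
$(f^j)^*D$ is a positive combination of $D_+$ and $D_-$.
The curve class $D^m A^{n-m-1}$ thus vanishes on all of them, while it is positive on big divisors.
So no divisor supported on $\bigcup_j f^j(E)$ is big.

The group $\NS(X)$ is finitely generated and $\Pic^0(X)$ is an abelian variety.
Hence $\Pic(X)$ is killed by $P(f^*)$ for some nonzero polynomial $P$ with integer coefficients.
So $P(f^*)E$ is the divisor of a nonconstant rational function.
Let $L \subseteq \BCC(X)$ be the field generated by all functions whose divisors are supported on
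$\bigcup_j f^j(E)$. It is $f$-stable, and $L \ne \BCC$.
It contains no $n$ algebraically independent generators, since the sum of their polar divisors
would be big. The algebraic closure of $L$ in $\BCC(X)$ defines the required fibration.
\end{proof}

\begin{setup}
{\bf Proof of Theorem \ref{ThB}.}
We have $D_+ . \ell_j = \lambda^j D_+ . \ell$, while $K_X . \ell_j$ is a nonzero constant.
So the orbit of $R$ is infinite, and \ref{rays} applies.
Lemma \ref{meet} gives (i) and the first assertion of (ii).

Keep the notation $r$, $s$, $t$ of Lemma \ref{key}. Fix $j$ with $(\lambda\mu)^j > (s+1)(t+1)$, and let
$V$ be a component of $E \cap E_j$. Since $X$ is smooth, $\dim V \ge n - 2d$.
The following two claims complete the proof of (ii) and (iii).
\end{setup}

\begin{claim}\label{c1}
$\nu(D|_V) \le s + t = p + q - 2d$.
\end{claim}

\begin{proof}
Put $k := s + t + 1$. We may assume that $\dim V \ge k$. We must show that the nonnegative numbers
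$$b_a := D_+^a D_-^{k-a} A^{\dim V - k} . V \qquad (0 \le a \le k)$$
all vanish. Inequality \eqref{e1} for $V \subseteq E$ gives
$$b_{a+1} \le (s+1) \, r \, b_a \qquad (s \le a < k).$$
For the ray $R_j$, the ratio $r$ is replaced by $(\lambda\mu)^j r$. So \eqref{e2} for
$V \subseteq E_j$ gives
$$b_a \le (t+1) \, (\lambda\mu)^{-j} r^{-1} \, b_{a+1} \qquad (0 \le a \le s).$$
Both are available for $a = s$, and together they give
$b_s \le (s+1)(t+1)(\lambda\mu)^{-j} \, b_s$. Thus $b_s = 0$.
The first family of inequalities now yields $b_a = 0$ for $a > s$, and the second for $a < s$.
\end{proof}

\begin{claim}\label{c2}
Assertion {\rm (iii)} is true.
\end{claim}

\begin{proof}
Put $c := n - 2d > 0$. Claim \ref{c1} shows that $D_+$ and $D_-$ are numerically trivial on $V$.
Hence $V$ contains no curve of $R$, and $V \to Z$ is finite. As $\dim V \ge c = \dim Z$,
this map is surjective and $\dim V = c$.

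Write $x \in N^1(X)$ as $x = a D_+ + \varphi^* y$. Since $D_+|_V \equiv 0$ and $D_+^{d+1} \equiv 0$,
$$x^c . V = \deg(V/Z) \, (y^c . Z), \qquad
D_+^d \, x^c . E = (D_+^d . F) \, (y^c . Z).$$
So the polynomial $P_V(x) := x^c . V$ is a positive multiple of $x \mapsto D_+^d \, x^c . E$.
The same reasoning applies to $V \subseteq E_j$, and shows that $P_V$ is also a positive multiple of
$$x \ \mapsto \ D_+^d \, x^c . E_j = \lambda^{jd} \, D_+^d \, ((f^j)^*x)^c . E .$$
Therefore $P_V \circ (f^j)^* = \theta P_V$ for some $\theta > 0$.
Now $\theta^i P_V(A) = A^c . f^{ij}(V)$ is a positive integer for every $i \in \BZZ$.
This forces $\theta = 1$. So the degrees of the $f^{ij}(V)$ are constant, and those of all the
$f^i(V)$ are bounded.
\end{proof}

We turn to (iv). If $p + q = n$, then (1) holds by (i) and Lemma \ref{rect}.
So let $m := p + q < n$.

Suppose that $d = 1$. Apply \eqref{e1} to $V = E$, with $s + 1 = p$ and $N = D_-^q A^{n-1-m}$:
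$$D_+^p D_-^q A^{n-1-m} . E \ \le \ p \, r \, D_+^{p-1} D_-^{q+1} A^{n-1-m} . E \ = \ 0 .$$
All other monomials of degree $m$ in $D_+$ and $D_-$ are $\equiv 0$ on $X$.
Thus $\nu(D|_E) < m$, and Lemma \ref{divisor} gives (2) or (3).

Suppose that $d = p = q$. Take $V$ as in (iii); it exists by (ii).
Let $B$ be the Zariski closure of $\bigcup_{i \in \BZZ} f^i(V)$.
If $B \ne X$, its components are periodic and of positive dimension, so (3) holds.
If $B = X$, cut the $f^i(V)$ by members of $|A|$. This gives a Zariski dense set of curves of
bounded degree on which $D_+$ vanishes, and (2) holds by Lemma \ref{curves}.
Theorem \ref{ThB} is proved. \qed

\medskip

For Theorem \ref{ThA} we must also treat rays on which a leading class vanishes.

\begin{lemma}\label{movable}
Let $n \le 5$. Let $R$ have infinite orbit, and suppose that $E$ is not periodic.
Then some nonzero combination $\gamma$ of the $\ell_j$, with nonnegative coefficients,
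satisfies $\Gamma . \gamma \ge 0$ for every prime divisor $\Gamma$.
\end{lemma}

\begin{proof}
Since $2d \le n$, we have $d = 1$ or $d = 2$.

Let $d = 1$. A linear relation among the $\ell_j$ can be written as
$$\gamma := \sum_{i \in I} n_i \ell_i \ \equiv \ \sum_{j \in J} n_j \ell_j ,$$
with positive coefficients and with $I$, $J$ disjoint and nonempty.
The curves of $R_i$ cover $E_i$, so $\Gamma . \ell_i \ge 0$ unless $\Gamma = E_i$.
The $E_i$ being distinct, one of the two expressions for $\gamma$ shows that $\Gamma . \gamma \ge 0$.

Let $d = 2$. We take for $\ell$ the class of a line in $F \cong \BPP^2$; see (W3).
Here $Z$ is a point or an irreducible curve, so the classes of curves in $E$ span a space of
dimension at most two. Such a space contains at most two extremal rays.
Thus, for $j \gg 0$, the variety $E$ contains no curve of $R_j$, and $E_j$ contains no curve of $R$.
By Lemma \ref{meet} (1), we can choose such a $j$ with $E \cap E_j \ne \emptyset$.
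A component $V$ of this intersection is finite over $Z$ and over $Z_j$, and has dimension at least
$n - 4$. So $\dim V = n - 4$, and $V$ maps onto both $Z$ and $Z_j$.

Let $m_0$ and $m_j$ be the multiplicities of $\Gamma$ along $E$ and $E_j$.
Take a general point $x \in V$, and let $F$ be the fibre of $E \to Z$ through $x$.
Blow up $X$ along $E$ in a neighbourhood of $F$. By (W3), the preimage of $F$ is $F \times \BPP^1$,
and the exceptional divisor has degree $-1$ on a line of $F \times \{w\}$.

The strict transform of $E_j$ meets the exceptional divisor in a set of pure dimension $n-3$,
and some component of this set dominates $V$. As $\dim V = n-4$, this strict transform contains
the whole of $\{x\} \times \BPP^1$. So the strict transform $\widetilde{\Gamma}$ of $\Gamma$
has multiplicity at least $m_j$ at every point of $\{x\} \times \BPP^1$.
Since $F$ is a general fibre, $\widetilde{\Gamma}$ does not contain $F \times \{w\}$ for general $w$.
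It cuts this plane in a curve of degree $\Gamma . \ell + m_0$, with multiplicity at least $m_j$ at $(x, w)$.
Hence
$$\Gamma . \ell + m_0 \ge m_j, \qquad \text{and by symmetry} \qquad \Gamma . \ell_j + m_j \ge m_0 .$$
Adding these, we see that $\gamma := \ell + \ell_j$ has the required property.
\end{proof}

\begin{lemma}\label{slow}
In the situation of Lemma $\ref{movable}$, suppose that $D_+ . \ell = 0$. Then $f$ is imprimitive.
\end{lemma}

\begin{proof}
We have $D_+ . \gamma = 0$ and $K_X . \gamma < 0$. Fix $\delta > 0$ with
$(K_X + \delta A) . \gamma < 0$, and put $L := uD_+ + \delta A$ for $u > 0$.
Then $K_X + L$ is negative on $\gamma$, so it is not pseudo-effective.
By \cite{BDPP}, there is a covering family of curves $C'$ with $0 < L . C' < -K_X . C'$.
By the theorem of Miyaoka--Mori \cite[II.5.8]{Ko}, each point of $C'$ lies on a rational curve $C$ with
$$u \, D_+ . C + \delta \, A . C \ = \ L . C \ \le \ 2n \, \frac{L . C'}{-K_X . C'} \ < \ 2n .$$
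There are only finitely many classes of curves with $A . C < 2n/\delta$, and $\delta$ does not
depend on $u$. For $u$ large, this forces $D_+ . C = 0$. Lemma \ref{curves} now applies.
\end{proof}

\begin{setup}
{\bf Proof of Theorem \ref{ThA}.}
Choose a $K_X$-negative extremal ray $R$, with contraction $\varphi : X \to Y$.

Suppose first that an iterate of $f$ fixes $R$. Then it preserves $\varphi$.
If $\varphi$ is birational, the components of its exceptional locus give (3).
Otherwise we get (2); indeed $\dim Y > 0$, because $D_+$ and $D_-$ are linearly independent.
From now on the orbit of $R$ is infinite, and we use \ref{rays}.
We may assume that $E$ is not periodic.

Suppose that $D_+$ and $D_-$ are both positive on $R$. By Theorem \ref{ThB} (iv), it is enough to
check that $d = 1$ or $d = p = q$. In case (b) this is clear, as $d \le \min\{p, q\}$ and $p, q \le 2$.
In case (a) we have $d \le 2$. If $d = 2$, then $p, q \ge 2$ and $p + q \le n \le 5$.
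The equality $p + q = 5$ is excluded by Lemma \ref{rect}, since $\lambda = \mu$. So $p = q = 2$.

In the remaining case we may assume, after replacing $f$ by $f^{-1}$ if necessary, that
$D_+ . \ell = 0$. Under (a), Lemma \ref{slow} gives (2).
Under (b), choose an effective $\BRR$-divisor $\Gamma \equiv K_X + D_+ + D_-$. Then
$$\Gamma . \ell_j = K_X . \ell + \mu^{-j} D_- . \ell < 0 \qquad (j \ge j_0)$$
for some $j_0$. So the Zariski closure $B$ of $\bigcup_{j \ge j_0} E_j$ lies in the support of $\Gamma$.
We have $f(B) \subseteq B$, and hence $f(B) = B$, because the descending chain $f^i(B)$ stabilizes.
The components of $B$ are periodic and give (3). Theorem \ref{ThA} is proved. \qed
\end{setup}

When $d < \max\{p, q\}$, the class $D$ need not vanish on the subvarieties $V$ of Theorem \ref{ThB} (ii),
and the proof of Claim \ref{c2} does not apply. This leaves the first question below.
The second asks whether the intersections $E \cap f^j(E)$ can all lie in periodic proper subvarieties;
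on threefolds, \cite{Le} treats the analogous possibility by local dynamics along invariant curves.

\begin{question}
Is Theorem $\ref{ThA}$ true in every dimension, without {\rm (a)} or {\rm (b)}?
\end{question}

\begin{question}
In Theorem $\ref{ThB}$ {\rm (iii)}, suppose that $\bigcup_j f^j(E)$ is Zariski dense in $X$.
Must $f$ be imprimitive?
\end{question}

\end{document}
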